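\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\RS}{\pi\times\widetilde{\pi}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the $\GL_n$ Hoheisel theorem]{The $\GL_n$ Hoheisel phenomenon without sieves or power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a unitary cuspidal automorphic representation of $\GL_n$ over a number field. We give a short proof of the Humphries--Thorner prime number theorem in short intervals for $L(s)=L(s,\RS)$, in a wider range and with no lower bound on the conductor. The log-free zero density estimate, the repulsion of zeroes, and the bound for a Landau--Siegel zero all come from one application of the Cauchy--Schwarz inequality and the Schwarz lemma to the quotient $L(s)/L(s+\eta)$.
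\end{abstract}

\maketitle

\section{Introduction}

No zero-free half-plane is needed in order to count primes in intervals whose length is a power of $x$ below the first. Hoheisel \cite{Hoheisel} showed that
\[
\sum_{x<p\leq x+h}\log p\sim h,\qquad x^{1-\delta}\leq h\leq x,
\]
for some $\delta>0$ by using a bound for the number of zeroes of $\zeta(s)$ near $\re(s)=1$, together with Littlewood's zero-free region. For most $L$-functions, the narrower region of de la Vall\'ee Poussin is the best available. Moreno \cite{Moreno} observed that it still gives a lower bound of the right order if the zero density estimate is \emph{log-free}, as in Linnik's work on the least prime in an arithmetic progression.

Let $F$ be a number field. Let $\mathfrak{F}_n$ denote the set of cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$ whose central character is unitary and trivial on the diagonally embedded positive reals. For $\pi\in\mathfrak{F}_n$ with contragredient $\widetilde\pi$, write
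\[
-\frac{L'}{L}(s,\RS)=\sum_{\kn}\frac{\Lambda_{\RS}(\kn)}{\N\kn^s},\qquad \re(s)>1,
\]
the sum being over the nonzero integral ideals of $F$. The analogue of Hoheisel's problem is to prove that
\begin{equation}
\label{eqn:goal}
\sum_{x<\N\kn\leq x+h}\Lambda_{\RS}(\kn)\asymp_\pi h,\qquad x^{1-\delta_\pi}\leq h\leq x.
\end{equation}
Akbary and Trudgian \cite{AT} and Lemke Oliver and Thorner \cite{LOT} obtained \eqref{eqn:goal} conditionally, and Motohashi \cite{Motohashi} treated Hecke--Maa\ss{} forms of level $1$. Humphries and Thorner \cite{HT} then proved \eqref{eqn:goal} for every $\pi$, uniformly in $n$, $F$, and the analytic conductor $C(\pi)$.

Beyond the zero-free region, their proof has three substantial parts. First, Li's bound \cite{Li} at the edge of the critical strip, a convexity bound, and the Selberg sieve give a Brun--Titchmarsh inequality. Second, this inequality and Tur\'an's power sum method give a log-free zero density estimate, by the argument of Soundararajan and Thorner \cite{ST}. Third, a different power sum inequality, from \cite{LMO}, gives Deuring--Heilbronn zero repulsion. The later prime number theorems of Kaneko and Thorner \cite{KT} rest on the same three parts, and both power sum inequalities are again central in \cite{Thorner}. For Dirichlet $L$-functions, there are arguments that avoid power sums, such as \cite{GHS,MotohashiDH}, but these use a sieve. The proof below needs none of these tools.

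\section{Main results}

All implied constants, and the constants $c_0,c_1,c_2,\ldots$, are positive, absolute, and effectively computable unless a subscript indicates otherwise. Zeroes are counted with multiplicity. Our aim is a new proof of the following result.

\begin{theorem}[{Humphries--Thorner \cite[Theorem 2.1]{HT}}]
\label{thm:main}
There are constants $c_1,\ldots,c_6$ for which the following statements hold for every $\pi\in\mathfrak{F}_n$.
\begin{enumerate}
\item The region
\[
\re(s)\geq 1-\frac{c_1}{\log(C(\pi)^n(|\im(s)|+e)^{n^2[F:\Q]})}
\]
contains at most one zero of $L(s,\RS)$. Such a zero, denoted $\beta_1$, is real and simple, and $\beta_1\leq 1-C(\pi)^{-c_2n}$.
\item Suppose that $A\geq c_3$, that $\log\log C(\pi)\geq c_4n^4[F:\Q]^2$, and that
\[
x\geq C(\pi)^{c_5A^2n^3[F:\Q]\log(en[F:\Q])},\qquad \delta=\frac{1}{16An^2[F:\Q]\log(en[F:\Q])}.
\]
Then for $x^{1-\delta}\leq h\leq x$,
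\begin{equation}
\label{eqn:main}
\sum_{x<\N\kn\leq x+h}\Lambda_{\RS}(\kn)=\begin{cases}
h(1-\xi^{\beta_1-1})(1+O(e^{-c_6A}))&\text{if $\beta_1$ exists,}\\
h(1+O(e^{-c_6A}))&\text{otherwise,}
\end{cases}
\end{equation}
where $\xi\in[x,x+h]$ is defined by $(x+h)^{\beta_1}-x^{\beta_1}=\beta_1h\xi^{\beta_1-1}$.
\end{enumerate}
\end{theorem}

The proof gives more at no extra cost. From now on, we write
\[
L(s):=L(s,\RS),\qquad d:=n^2[F:\Q],\qquad q:=C(\pi)^n,\qquad \cL(t):=\log(q(|t|+e)^d).
\]

\begin{theorem}
\label{thm:strong}
Let $\pi\in\mathfrak{F}_n$, $A\geq c_3$, and $0<h\leq x$, and put $Q:=q(e^Adx/h)^d$. If $x\geq Q^A$, then \eqref{eqn:main} holds.
\end{theorem}

\begin{remark}
In particular, \eqref{eqn:main} holds when $x\geq C(\pi)^{2An}(e^Ad)^{2Ad}$ and $x^{1-1/(2Ad)}\leq h\leq x$. The hypothesis on $\log\log C(\pi)$ is never used.
\end{remark}

The main idea is to work with
\[
H(s)=\frac{L(s)}{L(s+\eta)},
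\]
where $\eta$ is a fixed multiple of the width of the strip in which we count zeroes. In that strip, $H$ has the same zeroes as $L$. Its Dirichlet coefficients are nonnegative and majorize those of $1/H$. Apart from its pole, it is bounded there by $e^{O(\eta\cL(t))}$, simply because every zero of $L$ is at least as close to $s$ as to $s+\eta$. This bound is already log-free, so no sieve is needed. An exceptional zero makes the residue of $H$ small, so zero repulsion needs no separate proof. We detect zeroes by multiplying $H$ by a Taylor polynomial of $1/H$, and the Schwarz lemma then takes the place of power sums.

We know of no earlier proof of a log-free estimate along these lines, but several ingredients are borrowed. The zero-by-zero comparison of an $L$-function at two points on either side of $\re(s)=1$ appears in work of Granville and Soundararajan \cite[Lemma 3.1]{GS}. Applying Cauchy's inequality to a Dirichlet series with nonnegative coefficients, after subtracting its pole, is Estermann's device \cite{Estermann}. Our use of Cauchy--Schwarz is the Hal\'asz--Montgomery method \cite{Montgomery}, and detecting zeroes with an approximate inverse goes back to Bohr, Landau, and Carlson. Density estimates that incorporate zero repulsion are due to Bombieri \cite[\S6]{Bombieri}. The zero-free region is proved by de la Vall\'ee Poussin's argument; see also Leung \cite{Leung} for a general treatment that covers $L(s,\RS)$. The use of a trivial zero to bound $\beta_1$ is taken from \cite{HT}, and the weights in Section~\ref{sec:primes} are of the kind used in \cite{KT,TZ}.

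\section{Properties of \texorpdfstring{$L$}{L}-functions}

\subsection{Standard \texorpdfstring{$L$}{L}-functions}

From $L(s,\pi)$, we need only the analytic conductor
\[
C(\pi):=D_F^n\,\N\mathfrak{q}_\pi\prod_{v\mid\infty}\prod_{j=1}^n\bigl(e+|\mu_{j,\pi}(v)|^{[F_v:\R]}\bigr).
\]
Here $D_F$ is the absolute discriminant of $F$, $\mathfrak{q}_\pi$ is the conductor of $\pi$, and the $\mu_{j,\pi}(v)$ are its archimedean Langlands parameters. There are at least $\max\{1,[F:\Q]/2\}$ archimedean places, so
\begin{equation}
\label{eqn:dq}
\log q\geq\max\{1,d/2\}.
\end{equation}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}

We use four standard facts, and nothing else about automorphic forms. Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$. We write the gamma factor of a complex place as $\Gamma_\R(s)\Gamma_\R(s+1)$.

\begin{enumerate}
\item[(L1)] We have $\Lambda_{\RS}(\kn)\geq0$ for all $\kn$ \cite[Lemma a]{HR}. For $\re(s)>1$,
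\[
L(s)=\exp\Big(\sum_{\N\kn>1}\frac{\Lambda_{\RS}(\kn)}{\N\kn^{s}\log\N\kn}\Big),
\]
and the series converges absolutely \cite{JS}.
\item[(L2)] The function $L(s)$ is holomorphic on $\mathbb{C}$ except for a simple pole at $s=1$. There are an integer $D\geq1$ and numbers $\mu_1,\ldots,\mu_d$ with $\re(\mu_j)>-1$ such that
\[
E(s):=s(s-1)D^{s/2}L(s)\prod_{j=1}^d\Gamma_\R(s+\mu_j)
\]
is entire of order $1$ and satisfies $E(s)=\pm E(1-s)$ \cite{GelbartShahidi,JPSS,MW}.
\item[(L3)] We have $\log D+\sum_j\log(|\mu_j|+e)\ll\log q$. This is the conductor bound of Bushnell and Henniart \cite{BH} and Brumley \cite[Lemma A.2]{HB}, combined with \eqref{eqn:dq}.
\item[(L4)] One of the $\mu_j$ is $0$. Indeed, at an archimedean place, the tensor product of the Langlands parameter of $\pi$ with its dual has the trivial representation as a summand.
\end{enumerate}

Since $s\Gamma_\R(s)=2\pi\Gamma_\R(s+2)$, we may absorb the factor $s$ in $E(s)$ by changing the parameter in (L4) from $0$ to $2$. We do so from now on; this does not affect (L3). Then
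\begin{equation}
\label{eqn:factor}
(s-1)L(s)=\frac{E(s)}{2\pi D^{s/2}}\prod_{j=1}^d\frac{1}{\Gamma_\R(s+\mu_j)}
\end{equation}
is entire of order at most $1$. Its zeroes are the zeroes of $E(s)$, which lie in $0\leq\re(s)\leq1$, and the trivial zeroes $-\mu_j-2k$ for integers $k\geq0$. In particular,
\begin{equation}
\label{eqn:minus2}
L(-2)=0.
\end{equation}
We write $\rho=\beta+i\gamma$ for a zero of $L(s)$, \emph{trivial or not}. By (L1), we always have $\beta\leq1$, and the zeroes are symmetric about the real axis. Let $\cZ$ be the multiset consisting of the zeroes of $E(s)$ and the trivial zeroes with $k<30$. It contains every zero with $\beta\geq-50$.

\begin{lemma}
\label{lem:hadamard}
If $s=\sigma+it$ is not a zero or pole of $L$, and $-50\leq\sigma\leq150$, then
\begin{equation}
\label{eqn:hadamard}
-\re\frac{L'}{L}(s)+\sum_{\rho\in\cZ}\re\frac{1}{s-\rho}=\re\frac{1}{s-1}+O(\cL(t)).
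\end{equation}
Moreover, for $0<r\leq3$ and $t\in\R$,
\begin{equation}
\label{eqn:local}
\sum_{\beta\geq1-r}\frac{r^2}{r^2+(t-\gamma)^2}\ll1+r\cL(t).
\end{equation}
\end{lemma}

\begin{proof}
By Hadamard's theorem, $\re\frac{E'}{E}(s)-\sum_{E(\rho)=0}\re\frac1{s-\rho}$ is constant. It changes sign under $s\mapsto1-s$, so it is zero. Next, the recurrence for $\Gamma$ and Stirling's formula give
\[
\frac{\Gamma_\R'}{\Gamma_\R}(s+\mu_j)+\sum_{k=0}^{29}\frac1{s+\mu_j+2k}=\frac{\Gamma_\R'}{\Gamma_\R}(s+\mu_j+60)\ll\log(|t|+e)+\log(|\mu_j|+e).
\]
Thus \eqref{eqn:hadamard} follows from (L3) and the logarithmic derivative of \eqref{eqn:factor}.

When $\sigma>1$, every term of the sum in \eqref{eqn:hadamard} is positive. Hence, by (L1),
\[
\Big|\frac{L'}{L}(1+r+it)\Big|\leq-\frac{L'}{L}(1+r)\leq\frac1r+O(\cL(0)).
\]
At $s=1+r+it$, the sum in \eqref{eqn:hadamard} is therefore at most $2/r+O(\cL(t))$. A zero with $\beta\geq1-r$ contributes at least $r/(4r^2+(t-\gamma)^2)$ to it, and \eqref{eqn:local} follows.
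\end{proof}

\section{A bound for \texorpdfstring{$L(s)/L(s+\eta)$}{a quotient of L-functions}}

Let $0<r\leq3$ and $\eta:=30r$. Define
\[
H(s):=\frac{L(s)}{L(s+\eta)},\qquad P_w(s):=\frac{s-w}{s+\eta-w}.
\]
In the half-plane $\re(s)>1-\eta$, the function $H$ has the same zeroes as $L$, and $P_1H$ is holomorphic. Let $\kappa>0$ be the residue of $H$ at $s=1$. Since $|s+\eta-w|^2-|s-w|^2=\eta(2\re(s-w)+\eta)$, we have
\begin{equation}
\label{eqn:blaschke}
|P_w(s)|\leq1\qquad\text{if $\re(w)\leq1$ and $\re(s)\geq1-15r$.}
\end{equation}

\begin{proposition}
\label{prop:H}
The function $H$ has the following properties.
\begin{enumerate}
\item For $\re(s)>1$, there are absolutely convergent expansions
\[
H(s)=\sum_{m\geq1}\frac{f(m)}{m^s},\qquad\frac1{H(s)}=\sum_{m\geq1}\frac{g(m)}{m^s},\qquad|g(m)|\leq f(m).
\]
\item If $s=\sigma+it$ and $1-15r\leq\sigma\leq1+17r$, then $|P_1(s)H(s)|\leq e^{O(r\cL(t))}$.
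\item We have $\kappa\leq\eta e^{O(r\cL(0))}$. If $L$ has a real zero $\beta>0$, then also $\kappa\leq(1-\beta)e^{O(r\cL(0))}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Dirichlet series
\[
\log H(s)=\sum_{\N\kn>1}\frac{\Lambda_{\RS}(\kn)(1-\N\kn^{-\eta})}{\N\kn^s\log\N\kn}
\]
has nonnegative coefficients. Expanding $\exp(\pm\log H(s))$ proves (1).

Let $s$ be as in (2), and suppose first that $t$ is neither $0$ nor the ordinate of a zero. The segment from $s$ to $s+\eta$ has real parts in $[-44,142]$. Integrating \eqref{eqn:hadamard} along it gives
\[
\log|P_1(s)H(s)|=\sum_{\rho\in\cZ}\log|P_\rho(s)|+O(r\cL(t)).
\]
By \eqref{eqn:blaschke}, no term of the sum is positive. Discarding all of the terms gives (2). Discarding all but the term $\rho=\beta$ gives $|P_1(s)H(s)|\leq|P_\beta(s)|e^{O(r\cL(t))}$. Both bounds extend to every $t$ by continuity. At $s=1$, they give (3), because $(P_1H)(1)=\kappa/\eta$ and $|P_\beta(1)|\leq(1-\beta)/\eta$.
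\end{proof}

\section{Zeroes of \texorpdfstring{$L(s,\RS)$}{the Rankin--Selberg L-function}}

\subsection{A standard zero-free region}

\begin{proposition}
\label{prop:ZFR}
There is a constant $c_1\leq\frac12$ such that at most one zero of $L(s)$ satisfies $\beta\geq1-c_1/\cL(\gamma)$. If this zero $\beta_1$ exists, then it is real and simple, and $\frac12\leq\beta_1<1$.
\end{proposition}

\begin{proof}
Let $0<c_0\leq1$ and $r=4c_0/\cL(0)$. A zero in the disc $|s-1|\leq r/4$ satisfies $\re\frac1{1+r-\rho}\geq\frac{16}{25r}$. If there were two such zeroes, then \eqref{eqn:hadamard} at $s=1+r$ and (L1) would give
\[
\frac{32}{25r}\leq\frac1r+O(\cL(0)).
\]
We fix $c_0$ so small that this is false. The disc $|s-1|\leq c_0/\cL(0)$ then contains at most one zero. That zero is simple, and by symmetry it is real.

Now let $c_1\leq c_0/2$, and suppose that a zero outside this disc has $1-\beta\leq c_1/\cL(\gamma)$. Then $|\gamma|\geq c_0/(2\cL(\gamma))$, so the term $\re\frac1{s-1}$ in \eqref{eqn:hadamard} is $O(\cL(\gamma))$ when $t\in\{\gamma,2\gamma\}$. Take $r=4c_1/\cL(\gamma)$. From (L1), \eqref{eqn:hadamard}, and the inequality $3+4\cos u+\cos2u\geq0$, we obtain
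\begin{align*}
0&\leq-\re\Big(3\frac{L'}{L}(1+r)+4\frac{L'}{L}(1+r+i\gamma)+\frac{L'}{L}(1+r+2i\gamma)\Big)\\
&\leq\frac3r-\frac4{r+1-\beta}+O(\cL(\gamma))\leq-\frac1{5r}+O(\cL(\gamma)).
\end{align*}
This is false once $c_1$ is small enough.
\end{proof}

\subsection{Log-free zero density estimate}

For $T\geq1$, define
\[
N(\sigma,T):=\#\{\rho\neq\beta_1\colon\beta\geq\sigma,\ |\gamma|\leq T\},\qquad
\nu(T):=\begin{cases}\min\{1,(1-\beta_1)\cL(T)\}&\text{if $\beta_1$ exists,}\\1&\text{otherwise.}\end{cases}
\]

\begin{proposition}
\label{prop:LFZDE}
There is a constant $c_7\geq1$ such that for $T\geq1$ and $0<r\leq3$,
\[
N(1-r,T)\leq\nu(T)e^{c_7r\cL(T)}.
\]
\end{proposition}

\begin{proof}
Write $\cL=\cL(T)$, $\nu=\nu(T)$, and $N=N(1-r,T)$, and let $S$ be the multiset of zeroes being counted. We may assume that $N\geq1$. By Proposition~\ref{prop:ZFR},
\begin{equation}
\label{eqn:rL}
c_1/\cL<1-\beta\leq r\qquad(\rho\in S).
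\end{equation}
Thus $r\cL\gg1$, so absolute constants and fixed powers of $r\cL$ are at most $e^{O(r\cL)}$.

For $t\in\R$ and $|z|<1$, expand
\[
H(1+r+it-rz)=\sum_{k\geq0}a_k(t)z^k,\qquad\frac1{H(1+r+it-rz)}=\sum_{k\geq0}b_k(t)z^k.
\]
By Proposition~\ref{prop:H}(1),
\[
a_k(t)=\sum_m\frac{f(m)w_k(m)}{m^{it}},\qquad b_k(t)=\sum_m\frac{g(m)w_k(m)}{m^{it}},\qquad w_k(m):=\frac{(r\log m)^k}{k!\,m^{1+r}}\geq0.
\]

\emph{Step 1: the coefficients of $H$.} Let $R$ be the rectangle $1-15r\leq\re(s)\leq1+17r$, $|\im(s)|\leq2T+48$. We claim that there is a number $B$ with $2\leq B\leq e^{O(r\cL)}$ such that
\begin{gather}
|P_1(s)H(s)|\leq B\quad(s\in R),\qquad\quad|P_1(\rho)|\geq1/B\quad(\rho\in S),\label{eqn:B1}\\
\sum_{\rho'\in S}|1+i(\gamma-\gamma')/r|^{-2}\leq B\qquad(\rho\in S),\label{eqn:B2}\\
|a_k(t)|\leq B\bigl(\nu|1+it/r|^{-k-1}+16^{-k}\bigr)\qquad(k\geq0,\ |t|\leq2T).\label{eqn:B3}
\end{gather}
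The first bound in \eqref{eqn:B1} is Proposition~\ref{prop:H}(2). The second holds because $1/|P_1(\rho)|\leq1+\eta/|\rho-1|\ll r\cL$ by \eqref{eqn:rL}. The bound \eqref{eqn:B2} follows from \eqref{eqn:local}.

For \eqref{eqn:B3}, note that $\kappa/r\leq\nu e^{O(r\cL)}$ by Proposition~\ref{prop:H}(3), since $1/r\ll\cL$. The function $H(s)-\kappa/(s-1)$ is holomorphic on $R$. Where $|s-1|\geq r$, we have $1/|P_1(s)|\leq31$, so this function is bounded there by $e^{O(r\cL)}$. By the maximum principle, the same bound holds on all of $R$. The point $s=1+r+it-rz$ lies in $R$ when $|t|\leq2T$ and $|z|\leq16$. Cauchy's inequality therefore gives
\[
\Big|a_k(t)-\frac{\kappa}{r}\Big(1+\frac{it}{r}\Big)^{-k-1}\Big|\leq16^{-k}e^{O(r\cL)},
\]
which proves the claim.

\emph{Step 2: the coefficients of $1/H$, on average.} Let $k\geq1$. For each $\rho\in S$, choose $\omega_\rho$ of modulus $1$ with $\omega_\rho b_k(\gamma)=|b_k(\gamma)|$. By \eqref{eqn:B3}, we have $a_k(0)\leq2B$. Using in turn $|g|\leq f$, Cauchy--Schwarz, and \eqref{eqn:B2}--\eqref{eqn:B3}, we find that
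\begin{align*}
\Big(\sum_{\rho\in S}|b_k(\gamma)|\Big)^2&\leq\Big(\sum_mf(m)w_k(m)\Big|\sum_{\rho\in S}\omega_\rho m^{-i\gamma}\Big|\Big)^2\\
&\leq a_k(0)\sum_{\rho,\rho'\in S}|a_k(\gamma-\gamma')|\leq B^4(\nu N+16^{-k}N^2).
\end{align*}
Let $K$ be the least integer with $16^K>N/\nu$, so that $K\geq1$. For $k<K$, we have $\nu N\leq16^{-k}N^2$. Hence
\begin{equation}
\label{eqn:mean}
\frac1N\sum_{\rho\in S}4^k|b_k(\gamma)|\leq2B^2\qquad(0\leq k<K),
\end{equation}
where the case $k=0$ follows from $|b_0(\gamma)|\leq a_0(0)\leq2B$.

\emph{Step 3: detecting a zero.} Fix $\rho\in S$. With $s=1+r+i\gamma-rz$, define
\[
G(z):=P_1(s)\Big(1-H(s)\sum_{k<K}b_k(\gamma)z^k\Big).
\]
This function is holomorphic for $|z|\leq4$ and vanishes to order at least $K$ at $z=0$. By \eqref{eqn:blaschke} and \eqref{eqn:B1}, its modulus on this disc is at most $1+B\sum_{k<K}4^k|b_k(\gamma)|$. The point $s=\rho$ corresponds to $z_0=(1+r-\beta)/r\in[1,2]$, and $G(z_0)=P_1(\rho)$ because $H(\rho)=0$. The Schwarz lemma, that is, the maximum principle for $G(z)/z^K$, now gives
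\[
\frac1B\leq|G(z_0)|\leq2^{-K}\Big(1+B\sum_{k<K}4^k|b_k(\gamma)|\Big).
\]
Averaging over $\rho\in S$ and using \eqref{eqn:mean}, we get $2^K\leq3KB^4$. Since $K\leq2\cdot2^{K/2}$, it follows that $2^{K/2}\leq6B^4$. Therefore
\[
N/\nu<16^K\leq(6B^4)^8\leq e^{O(r\cL)}.\qedhere
\]
\end{proof}

\subsection{Zero repulsion}

Proposition~\ref{prop:LFZDE} contains the Deuring--Heilbronn phenomenon, since $N(1-r,T)=0$ whenever the upper bound is less than $1$. The zero at $-2$ limits how strong the repulsion can be.

\begin{corollary}
\label{cor:Siegel}
There is a constant $c_2$ such that $1-\beta_1\geq q^{-c_2}$ whenever $\beta_1$ exists.
\end{corollary}

\begin{proof}
By \eqref{eqn:minus2} and Proposition~\ref{prop:LFZDE}, we have $1\leq N(-2,1)\leq(1-\beta_1)\cL(1)e^{3c_7\cL(1)}$. By \eqref{eqn:dq}, we have $\cL(1)\leq4\log q$. So we may take $c_2=12c_7+4$.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}
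\label{sec:primes}

Because $\Lambda_{\RS}(\kn)\geq0$, the sum in \eqref{eqn:main} lies between two smoothed sums. We evaluate these with the usual explicit formula, whose proof we include.

\begin{lemma}
\label{lem:explicit}
Let $\phi\colon\R\to\R$ be continuous with compact support in $(0,\infty)$, and put $\Phi(s):=\int\phi(u)e^{su}\,du$. If $\Phi(2+it)\ll_\phi(1+|t|)^{-4}$, then
\[
\sum_\kn\Lambda_{\RS}(\kn)\phi(\log\N\kn)=\Phi(1)-\sum_\rho\Phi(\rho),
\]
where $\rho$ runs over all zeroes of $L(s)$.
\end{lemma}

\begin{proof}
Fourier inversion gives $\phi(u)=\frac1{2\pi i}\int_{(2)}\Phi(s)e^{-su}\,ds$. So the left side equals $\frac1{2\pi i}\int_{(2)}-\frac{L'}{L}(s)\Phi(s)\,ds$. Taking $u=0$ shows that $\int_{(2)}\Phi(s)\,ds=0$. Writing $\frac1{s-w}=\int_0^\infty e^{(w-s)u}\,du$ shows that
\[
\frac1{2\pi i}\int_{(2)}\frac{\Phi(s)}{s-w}\,ds=\Phi(w)\qquad(\re(w)\leq1).
\]
By Hadamard's theorem for \eqref{eqn:factor}, there is a number $b$ such that
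\[
-\frac{L'}{L}(s)=b+\frac1{s-1}-\sum_\rho\Big(\frac1{s-\rho}-\frac1{2-\rho}\Big).
\]
At $s=2+it$, the term for $\rho$ has modulus at most $|t|(1+|t|)|2-\rho|^{-2}$. Since $\sum_\rho|2-\rho|^{-2}$ converges, we may integrate term by term.
\end{proof}

We now assume the hypotheses of Theorem~\ref{thm:strong}, with $c_3\geq3$ sufficiently large. Put $\Delta:=e^{-A}h/x$ and $U:=4d/\Delta$. Let $\psi$ be the $4d$-fold convolution of the uniform probability density on $[-1/U,1/U]$, so that $\psi$ is supported in $[-\Delta,\Delta]$. Define
\[
I_\pm:=[\log x\mp\Delta,\ \log(x+h)\pm\Delta],\qquad\phi_\pm:=\mathbf{1}_{I_\pm}*\psi.
\]
Then
\[
0\leq\phi_-\leq\mathbf{1}_{(\log x,\log(x+h)]}\leq\phi_+\leq1.
\]
These three functions are supported in $[\log(x/2),\log(3x)]$, and they agree except within $2\Delta$ of $\log x$ and $\log(x+h)$. It suffices to prove \eqref{eqn:main} with the left side replaced by $\sum_\kn\Lambda_{\RS}(\kn)\phi(\log\N\kn)$, for each of $\phi=\phi_\pm$. We have
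\[
\Phi(s)=\Big(\frac{\sinh(s/U)}{s/U}\Big)^{4d}\int_{I_\pm}e^{su}\,du,
\]
so Lemma~\ref{lem:explicit} applies. Put $y:=x/2$. The length of $I_\pm$ is at most $2h/x$, and $|z^{-1}\sinh z|\leq e^{|\re(z)|}\min\{1,|z|^{-1}\}$. Hence
\begin{equation}
\label{eqn:Phi}
|\Phi(\rho)|\leq\frac{2h}{x}\Big(\max_{y\leq X\leq3x}X^\beta\Big)\min\Big\{1,\frac U{|\gamma|}\Big\}^{4d}\leq6hy^{\beta-1}\min\Big\{1,\frac U{|\gamma|}\Big\}^{4d}.
\end{equation}

\emph{The main term.} If $\beta_1$ exists, let $M(X):=1-X^{\beta_1-1}$ and $\theta:=\min\{1,(1-\beta_1)\log x\}$. Otherwise, let $M(X):=1$, $\theta:=1$, and $\xi:=x$. In both cases, $M(X)\asymp\theta$ for $y\leq X\leq3x$. In Lemma~\ref{lem:explicit}, the pole and the possible zero $\beta_1$ together contribute
\[
\int_0^\infty\phi(\log X)M(X)\,dX=\int_x^{x+h}M(X)\,dX+O(\theta x\Delta)=hM(\xi)+O(h\theta e^{-A}).
\]
Since $M(\xi)\asymp\theta$, it remains to show that
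\begin{equation}
\label{eqn:remaining}
\sum_{\rho\neq\beta_1}|\Phi(\rho)|\ll h\theta e^{-c_6A}
\end{equation}
for some constant $c_6\leq1$.

Put $T:=Q^{(c_2+4)/d}$ and $\cL:=\cL(T)$. Since $Q^{1/d}\geq d/\Delta>4$, we have $U\leq Q^{2/d}\leq T^{1/2}$. We also have
\begin{equation}
\label{eqn:sizes}
\cL\ll\log Q\ll\frac{\log y}{A},\qquad\theta e^{-A}\geq Q^{-c_2-1},
\end{equation}
the last bound by Corollary~\ref{cor:Siegel}. If $c_3$ is large enough, then $\log y\geq2c_7\cL$, and in particular $\nu(T)\leq\theta$. We split the zeroes $\rho\neq\beta_1$ into three classes.

\emph{Zeroes with $\beta\geq-2$ and $|\gamma|\leq T$.} By Proposition~\ref{prop:LFZDE}, for every $r>0$, at most $\theta y^{r/2}$ of these satisfy $1-\beta\leq r$. By Proposition~\ref{prop:ZFR}, none do if $r\leq c_1/\cL$. Since $y^{\beta-1}=\log y\int_{1-\beta}^\infty y^{-r}\,dr$, the sum over this class satisfies
\[
\sum y^{\beta-1}\leq\theta\log y\int_{c_1/\cL}^\infty y^{-r/2}\,dr=2\theta\exp\Big(-\frac{c_1\log y}{2\cL}\Big)\leq2\theta e^{-c_6A}
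\]
for a suitable $c_6\leq1$, by \eqref{eqn:sizes}.

\emph{Zeroes with $\beta\geq-2$ and $|\gamma|>T$.} By \eqref{eqn:local} with $r=3$, there are $O(2^jT(j+1)\cL)$ of these with $2^jT<|\gamma|\leq2^{j+1}T$. Summing over $j\geq0$ and using \eqref{eqn:sizes}, we get
\[
\sum\Big(\frac U{|\gamma|}\Big)^{4d}\ll\cL T\Big(\frac UT\Big)^{4d}\leq\cL T^{-d}\ll Q^{-c_2-3}\leq\theta e^{-A}.
\]

\emph{Zeroes with $\beta<-2$.} These are trivial zeroes, and they lie in $d$ progressions with common difference $2$. So if $c_3$ is large enough, then
\[
\sum y^{\beta-1}\ll dy^{-3}\ll Q^{1-3A}\leq\theta e^{-A}.
\]

By \eqref{eqn:Phi}, these three bounds give \eqref{eqn:remaining}, and Theorem~\ref{thm:strong} follows.\qed

\section{Proof of Theorem \ref{thm:main}}

Part (1) consists of Proposition~\ref{prop:ZFR} and Corollary~\ref{cor:Siegel}. For part (2), take $c_4=1$ and $c_5=8$, and put $\lambda:=\log(en[F:\Q])\geq1$. The hypotheses give
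\[
\log x\geq8A^2d\lambda\log q,\qquad d\log\frac xh\leq\frac{\log x}{16A}.
\]
Since $\log d\leq2\lambda$ and $\log q\geq1$, we have
\[
\log Q=\log q+Ad+d\log d+d\log\frac xh\leq4Ad\lambda\log q+\frac{\log x}{16A}\leq\frac{\log x}{A}.
\]
Thus $x\geq Q^A$, and Theorem~\ref{thm:strong} applies.\qed

\end{document}
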